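\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\bI}{\mathbb I}
\newcommand{\cU}{\mathcal U^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip\textit{#1}}

\title[The entropic rearranged stochastic heat equation]
{A Short Proof of Well-Posedness for the Rearranged Stochastic Heat Equation
with Entropic Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delarue and Likibi Pellat proved that the rearranged stochastic heat equation
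remains well posed when an entropy gradient is added to its drift, and that the
solution is the limit in law of a splitting scheme. We give a short proof of
this theorem. The singular drift is almost monotone for the inner product
induced by the heat kernel, and this implies that the schemes form a Cauchy
family. The same estimate gives uniqueness. No compactness argument is needed,
and the schemes converge in mean square, uniformly in time, on the original
probability space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From the rearranged SHE to the entropic equation.}
A probability measure on $\mathbb R$ with a finite second moment is the law of
a unique even function on the torus $\bS=\mathbb R/\mathbb Z$ that is
non-decreasing on $(0,1/2)$. These \emph{quantile functions} form a closed
convex cone $\cU$ in $L^2(\bS)$. Delarue and Hammersley \cite{DH} constructed a
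diffusion in this cone, the rearranged stochastic heat equation (rearranged SHE)
\begin{equation}\label{eq:RSHE}
\ud X_t=\Delta X_t\,\ud t+\ud W_t+\ud\eta_t ,
\end{equation}
in which $W$ is a coloured noise and $\eta$ is a reflection term. To model an
additional idiosyncratic noise, Delarue and Likibi Pellat \cite{DLP} interrupt
\eqref{eq:RSHE} at the multiples of a time step $h$ and convolve the law of
$x\mapsto X_t(x)$ with a Gaussian density of variance $h$. Their main result,
\cite[Theorem 6.5]{DLP}, says that
\begin{equation}\label{eq:ent}
\ud X_t=-\frac12D\Bigl(\frac1{DX_t}\Bigr)\ud t+\Delta X_t\,\ud t+\ud W_t+\ud\eta_t
\end{equation}
has a unique solution $(X,\eta)$, and that the scheme $X^{(h)}$ converges in law
to $X$ as a process with values in the Sobolev space $\cH^{-1}$.

We reprove this result in Theorem \ref{thm:main}, with the same assumptions,
the same notion of solution and the same scheme. The convergence is obtained in
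the stronger form
\begin{equation}\label{eq:norm}
\lim_{h\searrow0}\tn{X^{(h)}-X}=0,\qquad\text{where}\quad
\tn Z^2:=\E\biggl[\sup_{t\le T}\|Z_t\|_2^2+\int_0^T\|DZ_t\|_2^2\,\ud t\biggr].
\end{equation}

\subsection{From a monotonicity inequality to existence and uniqueness.}
The proof in \cite{DLP} establishes tightness of three families of c\`adl\`ag
processes, identifies their weak limits through several regularizations, and
recovers continuity in $L^2$ afterwards. It then proves pathwise uniqueness and
concludes by a Yamada--Watanabe argument. We replace these steps by a direct
comparison of two schemes.

The reflection can only be tested against smooth functions, so the squared
distance between two schemes is hard to expand. With
$P_\epsilon=\mathrm e^{\epsilon\Delta}$, we use instead
\begin{equation}\label{eq:Q}
Q_\epsilon(f,g):=\|f\|_2^2+\|g\|_2^2-2\langle P_\epsilon f,P_\epsilon g\rangle
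\ \ge\ \tfrac12\|f-g\|_2^2 ,
\end{equation}
in which \emph{only the cross term is mollified}. The two squares are known
exactly, because each convolution adds $h$ to the second moment: up to time
$t$, the convolutions add at most $2t$ to their sum. In the cross term the
reflections have a favourable sign, while the entropic drifts satisfy
\[
\frac12\int_{\bS}\frac{DP_{2\epsilon}g}{Df}\,\ud x
+\frac12\int_{\bS}\frac{DP_{2\epsilon}f}{Dg}\,\ud x\ \ge\ \kappa_\epsilon ,
\]
where $\kappa_\epsilon$ tends to $1$ and \emph{does not depend on $f$ and $g$}.
The contribution $2t$ is thus cancelled up to $2(1-\kappa_\epsilon)t$. What
remains is a time-discretization error, which is easy to bound for fixed
$\epsilon$.

Apart from textbook material, we use only the well-posedness of
\eqref{eq:RSHE}, which is needed to define the scheme. No result of \cite{DLP}
is assumed. We do not revisit its further results on the density and on the
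Dean--Kawasaki equation.

\subsection{Connection with the existing literature.}
The closest work is \cite{DLP}, which contains the only earlier proof known to
us. Three of our ingredients come from it. The formulas for the convolution
step (Lemma \ref{lem:conv}) are those of its Lemmas 3.1, 3.2 and Proposition
5.2; we derive them more quickly by implicit differentiation. Our Lemma
\ref{lem:key} combines a variant of the Jensen inequality in its Corollary 5.3
with the bound $a/b+b/a\ge2$, on which its uniqueness proof rests. Lastly, the
idea of reading the orthogonality conditions off the energy balance is taken
from its Proposition 5.9. The integral against the reflection is due to
\cite{DH}. What we add is the uniform inequality above and its use, through
\eqref{eq:Q}, as a Cauchy estimate.

The quantity $Q_\epsilon(f,g)$ is the integral of $|f(x)-g(y)|^2$ against a
heat kernel. The method is therefore a quadratic form of Kruzhkov's doubling of
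variables \cite{Kr}, used for error estimates by Kuznetsov \cite{Ku} and for
stochastic splitting schemes in \cite{KS,KN}. Constructing a flow by comparing
two discretizations goes back at least to Crandall and Liggett \cite{CL}. For
deterministic gradient flows, product formulas were proved by Kato and Masuda
\cite{KM} and by Cl\'ement and Maas \cite{CM}. For other approaches to
stochastic equations with a singular monotone drift, see \cite{MS,Ra}.

\subsection{Organization.}
Section \ref{se:2} contains the monotonicity inequality and an It\^o product
formula. The scheme is described in Section \ref{se:3} and shown to be Cauchy
in Section \ref{se:4}. Section \ref{se:5} gives the definition of a solution to
\eqref{eq:ent} and completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{se:2}

\subsection{Notations}\mbox{}

\noindent\textit{Function spaces.}
Let $\bI:=(0,1/2)$. We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for
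the norm and inner product of $L^2(\bS)$. The functions $e_0=1$ and
$e_k=\sqrt2\cos(2\pi k\,\cdot)$, $k\ge1$, form an orthonormal basis of the
subspace $L^2_{\rm Sym}$ of even functions. The space $\cH^\gamma$ consists of
the even distributions with $\sum_k(k\vee1)^{2\gamma}\langle f,e_k\rangle^2<\infty$.
Recall that $\cH^2$ embeds in $\mathcal C^1(\bS)$ and that
$P_\epsilon e_k=\mathrm e^{-4\pi^2k^2\epsilon}e_k$. The cone $\cU$ carries the
norm $\|\cdot\|_2$. The map $f\mapsto\mathrm{Leb}_{\bS}\circ f^{-1}$ is an
isometry from $\cU$ onto the $2$-Wasserstein space over $\mathbb R$, see
\cite[Theorem 2.18]{Vi}.

\smallskip\noindent\textit{Probabilistic set-up.}
We fix a filtered probability space satisfying the usual conditions, with
independent Brownian motions $(B^k)_{k\ge0}$ relative to the filtration. For
some $\lambda>1/2$, we put $\lambda_k:=(k\vee1)^{-\lambda}$ and
\[
W_t:=\sum_{k\ge0}\lambda_kB^k_te_k,\qquad
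c_\epsilon:=\sum_{k\ge0}\lambda_k^2\,\mathrm e^{-8\pi^2k^2\epsilon}\quad(\epsilon\ge0).
\]
The initial condition $X_0$ takes values in $\cU$, is measurable at time $0$,
and satisfies $\E\|X_0\|_2^p<\infty$ for all $p\ge1$. We fix a horizon $T>0$.
Constants $C$ depend only on $T$, $\lambda$ and $\E\|X_0\|_2^2$; constants
$C_\epsilon$ may also depend on $\epsilon$.

\subsection{Quantile functions and the heat kernel}
Let $g_\epsilon$ be the convolution kernel of $P_\epsilon$. By the method of
images, $K_\epsilon(x,y):=g_\epsilon(x-y)-g_\epsilon(x+y)$ is the Dirichlet heat
kernel of $\bI$. It is symmetric and positive on $\bI^2$, and the quantities
\[
m_\epsilon(x):=\int_{\bI}K_\epsilon(x,y)\,\ud y\quad(x\in\bI),\qquad
\kappa_\epsilon:=2\int_{\bI}m_\epsilon^2\,\ud x
\]
lie in $(0,1]$ and tend to $1$ as $\epsilon\searrow0$. For $f\in\cU$,
\begin{equation}\label{eq:kernel}
DP_\epsilon f(x)=\int_{\bI}K_\epsilon(x,y)\,\ud f(y),\qquad x\in\bI .
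\end{equation}
For bounded $f$, this holds because $Df$ is an odd finite measure. The general
case follows by truncating $f$ at $\pm R$ and using monotone convergence. In
particular, $P_\epsilon$ maps $\cU$ into itself.

Let $\cR$ be the set of those $f\in\cU$ that are locally absolutely continuous
on $\bI$ with $1/Df\in L^1(\bI)$. The entropic drift at $f\in\cR$ acts on an even
function $\varphi\in\mathcal C^1(\bS)$ by
\[
\cB(f,\varphi):=\frac12\int_{\bS}\frac{D\varphi}{Df}\,\ud x
=\int_{\bI}\frac{D\varphi}{Df}\,\ud x .
\]
This is linear in $\varphi$, and non-negative when $\varphi\in\cU$.

\begin{lemm}\label{lem:key}
Let $\epsilon>0$, $f,g\in\cR$ and $\varphi\in\cU\cap\cH^1$. Then
\begin{gather}
\cB(f,P_\epsilon\varphi)\ge\int_{\bI}m_\epsilon^2\,\frac{D\varphi}{DP_\epsilon f}\,\ud x,
\label{eq:key1}\\
\cB(f,P_{2\epsilon}g)+\cB(g,P_{2\epsilon}f)\ge\kappa_\epsilon .\label{eq:key2}
\end{gather}
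\end{lemm}

\begin{proof}
By \eqref{eq:kernel} and the Cauchy--Schwarz inequality, $DP_\epsilon f>0$ on
$\bI$ and
\[
\int_{\bI}\frac{K_\epsilon(x,y)}{Df(y)}\,\ud y\ge\frac{m_\epsilon(x)^2}{DP_\epsilon f(x)},
\qquad x\in\bI .
\]
Multiply by $D\varphi(x)\ge0$ and integrate in $x$. Since $K_\epsilon$ is
symmetric, this gives \eqref{eq:key1}. Applying \eqref{eq:key1} to
$(f,P_\epsilon g)$ and to $(g,P_\epsilon f)$, we bound the left-hand side of
\eqref{eq:key2} from below by
\[
\int_{\bI}m_\epsilon^2\Bigl(\frac{DP_\epsilon g}{DP_\epsilon f}
+\frac{DP_\epsilon f}{DP_\epsilon g}\Bigr)\ud x\ge\kappa_\epsilon .\qedhere
\]
\end{proof}

\subsection{Integration with respect to non-decreasing paths}
Put $\varphi_0:=-e_1\in\cU$ and $[f]:=\sum_kk^2|\langle f,e_k\rangle|$, so that
$[P_\epsilon f]\le C_\epsilon\|f\|_2$. Since $|\sin ku|\le k|\sin u|$, we have
$|De_k|\le k^2D\varphi_0$ on $\bI$. Hence, for even $f$ with $[f]<\infty$,
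\begin{equation}\label{eq:unit}
|Df|\le[f]\,D\varphi_0\quad\text{on }\bI .
\end{equation}
A c\`adl\`ag path $\zeta$ in $\cH^{-2}$ is called \emph{non-decreasing} if
$\zeta_0=0$ and $t\mapsto\langle\zeta_t,\varphi\rangle$ is non-decreasing for
every $\varphi\in\cU\cap\cH^2$. We then set $L_t:=\langle\zeta_t,\varphi_0\rangle$.
Testing against $k^2\varphi_0\pm e_k\in\cU$ gives
\begin{equation}\label{eq:BV}
|\langle\zeta_t-\zeta_s,e_k\rangle|\le k^2(L_t-L_s),\qquad s\le t .
\end{equation}
So, for a Borel path $z$ with $\sup_r[z_r]<\infty$, the series of Stieltjes
integrals
\[
\int_s^tz_r\cdot\ud\zeta_r:=\sum_{k\ge0}\int_{(s,t]}\langle z_r,e_k\rangle\,
\ud\langle\zeta_r,e_k\rangle
\]
converges absolutely and is bounded by $(L_t-L_s)\sup_r[z_r]$. This is the
integral of \cite{DH} and of \cite[Theorem 5.7(2)]{DLP}, where the same series is
written with $e_k$ split into two monotone parts.

We call $z$ a \emph{positive integrand} if $z=P_\epsilon V$ for some $\epsilon>0$
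and some path $V:[0,T]\to\cU$ with left and right limits at every point. In that
case,
\begin{equation}\label{eq:pos}
\int_s^tz_r\cdot\ud\zeta_r\ge0 .
\end{equation}
Indeed, this is clear when $V$ is a step function, and in general $V$ is a
uniform limit of $\cU$-valued step functions.

\subsection{It\^o's formula and the rearranged SHE}
An adapted pair $(X,\zeta)$ is called \emph{admissible} if, almost surely, $X$
is c\`adl\`ag in $\cU$, $\zeta$ is non-decreasing, and
\begin{equation}\label{eq:adm}
X_t=X_0+\int_0^t\Delta X_r\,\ud r+W_t+\zeta_t\quad\text{in }\cH^{-2},
\text{ for all }t .
\end{equation}
Here is the result that we borrow. It is stated in \cite{DH} for the cone
$-\cU$, which amounts to changing the signs of $X$, $W$ and $\eta$.

\begin{thm}[{\cite[Theorem 1]{DH}}]\label{thm:DH}
There is a unique continuous admissible pair $(X_t,\eta_t)_{t\ge0}$ such that
$\lim_{\epsilon\searrow0}\E\int_0^tP_\epsilon X_r\cdot\ud\eta_r=0$ for all
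$t\ge0$. It is called the solution to \eqref{eq:RSHE}.
\end{thm}

For two admissible pairs $(X,\zeta)$ and $(X',\zeta')$, we define
\[
I^\epsilon_t(X,X'):=\int_0^tP_{2\epsilon}X'_r\cdot\ud\zeta_r
+\int_0^tP_{2\epsilon}X_{r^-}\cdot\ud\zeta'_r .
\]

\begin{lemm}\label{lem:ito}
For two admissible pairs and $\epsilon>0$, almost surely, for all $t$,
\begin{multline}\label{eq:product}
\langle P_\epsilon X_t,P_\epsilon X'_t\rangle
+2\int_0^t\langle DP_\epsilon X_r,DP_\epsilon X'_r\rangle\,\ud r\\
=\|P_\epsilon X_0\|_2^2+c_\epsilon t
+\int_0^t\langle P_{2\epsilon}(X_r+X'_r),\ud W_r\rangle+I^\epsilon_t(X,X').
\end{multline}
Suppose moreover that $X$ is continuous and that, for a constant $a$ and every
$t$, $I^\epsilon_t(X,X)\to at$ in probability as $\epsilon\searrow0$. Then,
almost surely, for all $t$,
\begin{equation}\label{eq:energy}
\|X_t\|_2^2+2\int_0^t\|DX_r\|_2^2\,\ud r
=\|X_0\|_2^2+(c_0+a)t+2\int_0^t\langle X_r,\ud W_r\rangle .
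\end{equation}
\end{lemm}

\begin{proof}
Fix $k$, and let $u,u',v,v'$ be the $k$-th Fourier coefficients of
$X,X',\zeta,\zeta'$. By \eqref{eq:BV}, $v$ and $v'$ have finite variation.
By \eqref{eq:adm} and the product rule for real semimartingales,
\[
\ud(u_tu'_t)=(\lambda_k^2-8\pi^2k^2u_tu'_t)\,\ud t+\lambda_k(u_t+u'_t)\,\ud B^k_t
+u'_t\,\ud v_t+u_{t^-}\,\ud v'_t .
\]
The common jumps are accounted for by writing $u'_t$ in place of $u'_{t^-}$.
Multiplying by $\mathrm e^{-8\pi^2k^2\epsilon}$ and summing over $k$, we get
\eqref{eq:product}.

Now take $X'=X$ and let $\epsilon\searrow0$. The left-hand side of
\eqref{eq:product} converges monotonically. The stochastic integral converges in
probability, since
\begin{equation}\label{eq:bracket}
\sum_{k\ge0}\lambda_k^2\langle f-P_{2\epsilon}f,e_k\rangle^2
\le(c_0-c_\epsilon)\|f\|_2^2,\qquad f\in L^2_{\rm Sym}.
\end{equation}
This gives \eqref{eq:energy} for each $t$, and then for all $t$ by continuity.
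\end{proof}

In particular, the solution to \eqref{eq:RSHE} satisfies \eqref{eq:energy} with
$a=0$. By the Burkholder--Davis--Gundy and Gronwall inequalities,
$\sup_{t\le T}\|X_t\|_2$ then has moments of all orders.

\section{The splitting scheme}\label{se:3}

\subsection{The convolution step}
Let $\Gamma_s$ be the centred Gaussian density of variance $s>0$ on $\mathbb R$.
For $f\in\cU$ with law $\mu$, let $\Phi^{(s)}(f)\in\cU$ be the quantile function
of $\mu\star\Gamma_s$.

\begin{lemm}\label{lem:conv}
Let $f\in\cU$ and $f_s:=\Phi^{(s)}(f)$. For all $h>0$, we have $f_h\in\cR$ and
\begin{gather}
\|f_h\|_2^2=\|f\|_2^2+h,\qquad\|f_h-f\|_2^2\le h,\label{eq:conv1}\\
\langle f_h-f,\varphi\rangle=\int_0^h\cB(f_s,\varphi)\,\ud s,
\qquad\varphi\in\cU\cap\mathcal C^1(\bS).\label{eq:conv2}
\end{gather}
\end{lemm}

\begin{proof}
Adding an independent centred Gaussian variable of variance $h$ increases the
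second moment by $h$, and provides a coupling of quadratic cost $h$. This proves
\eqref{eq:conv1}.

The density $p_s:=\mu\star\Gamma_s$ is smooth, positive and vanishes at
infinity. Its distribution function $F_s$ satisfies $\partial_sF_s=p_s'/2$, and
$F_s(f_s(x))=2x$ for $x\in\bI$. Hence $f_s$ is a diffeomorphism from $\bI$ onto
$\mathbb R$, smooth in $s>0$. Differentiating in $x$ and in $s$, we find
\[
\frac1{Df_s}=\frac12\,p_s(f_s),\qquad
\partial_sf_s=-\frac{p_s'(f_s)}{2p_s(f_s)}=-\frac14\,p_s'(f_s)\,Df_s
=-\frac12D\Bigl(\frac1{Df_s}\Bigr).
\]
Thus $1/Df_s$ is bounded and vanishes at both ends of $\bI$; in particular
$f_s\in\cR$. Moreover,
$\int_{\bI}|\partial_sf_s|\,\ud x=\frac14\|p_s'\|_{L^1}
\le\frac14\|\Gamma_s'\|_{L^1}\le s^{-1/2}$. For $0<\sigma<h$, Fubini's theorem
and an integration by parts give
\[
\langle f_h-f_\sigma,\varphi\rangle
=2\int_\sigma^h\!\!\int_{\bI}\varphi\,\partial_sf_s\,\ud x\,\ud s
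=\int_\sigma^h\cB(f_s,\varphi)\,\ud s .
\]
Let $\sigma\searrow0$, using \eqref{eq:conv1} on the left and monotone
convergence on the right.
\end{proof}

\subsection{Definition and properties of the scheme}
Let $h=T/N\le1$ with $N$ an integer, $t_n:=nh$ and $N_t:=\lfloor t/h\rfloor$.
The scheme $X^{(h)}$ of \cite{DLP} starts from $X_0$. For $n=1,\dots,N$, it
follows on $[t_{n-1},t_n)$ the solution to \eqref{eq:RSHE} started from
$X^{(h)}_{t_{n-1}}$, and then jumps to
\[
X^{(h)}_{t_n}:=\Phi^{(h)}\bigl(X^{(h)}_{t_n^-}\bigr).
\]
Both steps preserve the finiteness of all moments, so Theorem \ref{thm:DH}
applies on each interval. Let $\eta^{(h)}$ be the continuous non-decreasing path
that accumulates the successive reflections, and let
\[
\zeta^{(h)}_t:=\eta^{(h)}_t+\sum_{n=1}^{N_t}\bigl(X^{(h)}_{t_n}-X^{(h)}_{t_n^-}\bigr).
\]
By \eqref{eq:conv2}, $\zeta^{(h)}$ is non-decreasing, so $(X^{(h)},\zeta^{(h)})$
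is admissible. For $r\in(t_{n-1},t_n]$, we set
\[
\tau^{(h)}(r):=t_n,\qquad
Y^{(h)}_r:=\Phi^{(r-t_{n-1})}\bigl(X^{(h)}_{t_n^-}\bigr)\in\cR .
\]
The process $Y^{(h)}$ is not adapted, but it only enters pathwise estimates.

\begin{lemm}\label{lem:scheme}
We omit the superscript $(h)$. Almost surely, for all $0\le s\le t\le T$, all
$r\in(0,T]$ and all positive integrands $z$,
\begin{gather}
\|Y_r-X_{\tau(r)^-}\|_2\le\sqrt h,\label{eq:YX}\\
\|X_t\|_2^2+2\int_0^t\|DX_r\|_2^2\,\ud r
=\|X_0\|_2^2+c_0t+hN_t+2\int_0^t\langle X_r,\ud W_r\rangle,\label{eq:energyh}\\
\int_s^tz_r\cdot\ud\zeta_r\ge\int_{hN_s}^{hN_t}\cB(Y_r,z_{\tau(r)})\,\ud r .
\label{eq:lower}
\end{gather}
\end{lemm}

\begin{proof}
The bound \eqref{eq:YX} follows from \eqref{eq:conv1}. For \eqref{eq:energyh},
use \eqref{eq:energy} with $a=0$ between the nodes and \eqref{eq:conv1} at the
nodes. For \eqref{eq:lower}, discard the integral against $\eta^{(h)}$ by
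\eqref{eq:pos}, and apply \eqref{eq:conv2} with $\varphi=z_{t_n}$ at each node
$t_n\in(s,t]$.
\end{proof}

\section{Cauchy property of the schemes}\label{se:4}

\subsection{Comparison of two admissible pairs}
By \eqref{eq:energyh}, every scheme satisfies the energy inequality
\begin{equation}\label{eq:E}
\|X_t\|_2^2+2\int_0^t\|DX_r\|_2^2\,\ud r
\le\|X_0\|_2^2+(c_0+1)t+2\int_0^t\langle X_r,\ud W_r\rangle,\qquad t\le T .
\end{equation}
For any admissible pair satisfying \eqref{eq:E}, we have
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\E\|X_t\|_2^2+\E\int_0^T\|DX_r\|_2^2\,\ud r+\E L_T\le C .
\end{equation}
The first two terms are bounded by localization and Fatou's lemma. The third is
then bounded by testing \eqref{eq:adm} against $\varphi_0$.

\begin{prop}\label{prop:comp}
There is a function $\omega$, with $\omega(\epsilon)\to0$ as $\epsilon\searrow0$,
such that any two admissible pairs satisfying \eqref{eq:E} obey
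\[
\tn{X-X'}^2\le\omega(\epsilon)+6\,\E\sup_{t\le T}\bigl(t-I^\epsilon_t(X,X')\bigr),
\qquad\epsilon>0 .
\]
\end{prop}

\begin{proof}
For $q\in[0,1]$ and real $u,v$,
\[
u^2+v^2-2quv=\tfrac{1+q}2(u-v)^2+\tfrac{1-q}2(u+v)^2\ge\tfrac12(u-v)^2 .
\]
Applied to each cosine and sine mode, this proves the inequality in \eqref{eq:Q}
for all $f,g\in L^2(\bS)$. Add the inequalities \eqref{eq:E} for $X$ and $X'$,
and subtract twice \eqref{eq:product}. The resulting left-hand side is
$Q_\epsilon(X_t,X'_t)+2\int_0^tQ_\epsilon(DX_r,DX'_r)\,\ud r$. Therefore
\begin{multline*}
\tfrac12\|X_t-X'_t\|_2^2+\int_0^t\|D(X_r-X'_r)\|_2^2\,\ud r\\
\le Q_\epsilon(X_0,X_0)+2(c_0-c_\epsilon)t+2M_t+2\bigl(t-I^\epsilon_t(X,X')\bigr),
\end{multline*}
where $M_t:=\int_0^t\langle(1-P_{2\epsilon})(X_r+X'_r),\ud W_r\rangle$. By Doob's
inequality, \eqref{eq:bracket} and \eqref{eq:apriori}, we have
$\E\sup_{t\le T}M_t^2\le C(c_0-c_\epsilon)$. The claim follows with
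$\omega(\epsilon):=3\,\E Q_\epsilon(X_0,X_0)+C\sqrt{c_0-c_\epsilon}$, which tends
to $0$ by dominated convergence.
\end{proof}

\subsection{Comparison of two schemes}

\begin{prop}\label{prop:cauchy}
We have $\tn{X^{(h)}-X^{(h')}}\to0$ as $h,h'\searrow0$.
\end{prop}

\begin{proof}
Write $X,\zeta,L,Y,\tau$ for the objects attached to $h$, and add a prime for
those attached to $h'$. Let $\theta:=h\vee h'$ and fix $\epsilon,\delta>0$. We
measure the discretization error by
\[
\varrho_r:=\bigl[P_{2\epsilon}(X'_{\tau(r)}-Y'_r)\bigr]
+\bigl[P_{2\epsilon}(X_{\tau'(r)^-}-Y_r)\bigr],\qquad r\in(0,T].
\]

\step{First Step.} We bound $I^\epsilon_t(X,X')$ from below. Since $\varphi_0$ is
an eigenfunction of $P_{2\epsilon}$, the paths
$z_r:=P_{2\epsilon}X'_r+\delta\varphi_0$ and
$z'_r:=P_{2\epsilon}X_{r^-}+\delta\varphi_0$ are positive integrands. We apply
\eqref{eq:lower} to $(z,\zeta)$ and to $(z',\zeta')$:
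\[
I^\epsilon_t(X,X')+\delta(L_t+L'_t)\ge\int_0^{(t-\theta)_+}
\Bigl(\cB(Y_r,z_{\tau(r)})+\cB(Y'_r,z'_{\tau'(r)})\Bigr)\ud r .
\]
The integrand is non-negative. When $\varrho_r\le\delta$, \eqref{eq:unit} gives
$Dz_{\tau(r)}\ge DP_{2\epsilon}Y'_r$ and $Dz'_{\tau'(r)}\ge DP_{2\epsilon}Y_r$ on
$\bI$, so the integrand is at least $\kappa_\epsilon$ by \eqref{eq:key2}. In all
cases, it is thus at least $\kappa_\epsilon-\varrho_r/\delta$. Hence
\begin{equation}\label{eq:step1}
\sup_{t\le T}\bigl(t-I^\epsilon_t(X,X')\bigr)
\le(1-\kappa_\epsilon)T+\theta+\delta(L_T+L'_T)+\frac1\delta\int_0^T\varrho_r\,\ud r .
\end{equation}

\step{Second Step.} We show that $\E\int_0^T\varrho_r\,\ud r\le C_\epsilon\sqrt\theta$.
Consider the non-decreasing process
\[
A_t:=L_t+L'_t+4\pi^2\int_0^t\bigl(\|X_r\|_2+\|X'_r\|_2\bigr)\ud r ,
\]
extended by $A_T$ after time $T$. By \eqref{eq:apriori}, $\E A_T\le C$. For
$Z\in\{X,X'\}$ and $s\le t$, \eqref{eq:adm} and \eqref{eq:BV} give
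$|\langle Z_t-Z_s,e_k\rangle|\le k^2(A_t-A_s)+\|W_t-W_s\|_2$, whence
\[
\bigl[P_{2\epsilon}(Z_t-Z_s)\bigr]\le C_\epsilon\bigl(A_t-A_s+\|W_t-W_s\|_2\bigr).
\]
If $r$ is not a node of either mesh, both $\tau(r)$ and $\tau'(r)$ lie in
$(r,r+\theta]$. The last bound and \eqref{eq:YX} then yield
\[
\varrho_r\le C_\epsilon\bigl(\sqrt\theta+A_{r+\theta}-A_r
+\|W_{\tau(r)}-W_{\tau'(r)}\|_2\bigr).
\]
The claim follows, because $\int_0^T(A_{r+\theta}-A_r)\,\ud r\le\theta A_T$ and
$\E\|W_{\tau(r)}-W_{\tau'(r)}\|_2^2\le c_0\theta$.

\step{Conclusion.} Choose $\delta=\theta^{1/4}$ in \eqref{eq:step1}. Proposition
\ref{prop:comp} gives
\[
\tn{X^{(h)}-X^{(h')}}^2\le\omega(\epsilon)+6(1-\kappa_\epsilon)T+C_\epsilon\theta^{1/4}.
\]
Let $\theta$, and then $\epsilon$, tend to $0$.
\end{proof}

\section{Rearranged SHE with entropic drift}\label{se:5}

\subsection{Definition and uniqueness of the solution}
The following is \cite[Definition 6.1]{DLP}, in our notation.

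\begin{defi}\label{def:sol}
An adapted pair $(X_t,\eta_t)_{t\ge0}$ solves \eqref{eq:ent}, with initial
condition $X_0$, if:
\begin{enumerate}
\item[(i)] $X$ is continuous in $\cU$ and, for all $t>0$, its paths belong to
$L^2([0,t],\cH^1)$, with
\[
\E\int_0^t\|DX_r\|_2^2\,\ud r<\infty,\qquad
\E\int_0^t\!\!\int_{\bS}\frac{\ud x\,\ud r}{|DX_r(x)|}<\infty;
\]
\item[(ii)] $\eta$ is continuous in $\cH^{-2}$ and non-decreasing;
\item[(iii)] almost surely, for all $\varphi\in\cH^2$ and all $t$,
\[
\langle X_t,\varphi\rangle=\langle X_0,\varphi\rangle+\int_0^t\cB(X_r,\varphi)\,\ud r
+\int_0^t\langle X_r,\Delta\varphi\rangle\,\ud r
+\langle\eta_t,\varphi\rangle+\langle W_t,\varphi\rangle;
\]
\item[(iv)] for all $t$,
\[
\lim_{\epsilon\searrow0}\E\int_0^tP_\epsilon X_r\cdot\ud\eta_r=0,\qquad
\lim_{\epsilon\searrow0}\E\biggl|\int_0^t\!\!\int_{\bS}
\frac{P_\epsilon DX_r}{DX_r}\,\ud x\,\ud r-t\biggr|=0 .
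\]
\end{enumerate}
Solutions on $[0,T]$ are defined by restricting $t$ to $[0,T]$.
\end{defi}

Suppose that (i)--(iii) hold. Then, almost surely, $X_r\in\cR$ for almost every
$r$, and the formula
\begin{equation}\label{eq:zetaeta}
\langle\zeta_t,\varphi\rangle=\langle\eta_t,\varphi\rangle
+\int_0^t\cB(X_r,\varphi)\,\ud r,\qquad\varphi\in\cH^2,
\end{equation}
defines an admissible pair $(X,\zeta)$. Indeed, by (i) and the embedding
$\cH^2\subset\mathcal C^1(\bS)$, the last term defines a continuous
non-decreasing path in $\cH^{-2}$. Summing over the Fourier modes, which is
legitimate because $\sum_k|\langle z_r,e_k\rangle|\,\|De_k\|_\infty\le C[z_r]$, we
get, for every positive integrand $z$,
\begin{equation}\label{eq:split}
\int_0^tz_r\cdot\ud\zeta_r=\int_0^tz_r\cdot\ud\eta_r+\int_0^t\cB(X_r,z_r)\,\ud r .
\end{equation}
In particular,
\begin{equation}\label{eq:diag}
I^\epsilon_t(X,X)=2\int_0^tP_{2\epsilon}X_r\cdot\ud\eta_r
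+\int_0^t\!\!\int_{\bS}\frac{P_{2\epsilon}DX_r}{DX_r}\,\ud x\,\ud r .
\end{equation}

\begin{prop}\label{prop:uniq}
Equation \eqref{eq:ent} has at most one solution on $[0,T]$.
\end{prop}

\begin{proof}
By (iv) and \eqref{eq:diag}, Lemma \ref{lem:ito} applies to any solution with
$a=1$, so \eqref{eq:E} holds. For two solutions, \eqref{eq:split},
\eqref{eq:pos} and \eqref{eq:key2} give $I^\epsilon_t(X,X')\ge\kappa_\epsilon t$.
By Proposition \ref{prop:comp},
$\tn{X-X'}^2\le\omega(\epsilon)+6(1-\kappa_\epsilon)T$ for every $\epsilon>0$.
Hence $X=X'$, and $\eta=\eta'$ by (iii).
\end{proof}

\subsection{The dynamics of the limit process}

\begin{prop}\label{prop:exist}
There is a solution $(X,\eta)$ to \eqref{eq:ent} on $[0,T]$ such that
$\tn{X^{(h)}-X}\to0$ as $h\searrow0$.
\end{prop}

\begin{proof}
\textit{First Step.} By Proposition \ref{prop:cauchy} and completeness, there is
an adapted process $X$ with $\tn{X^{(h)}-X}\to0$. Along a subsequence, which we
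now fix, $\sup_{t\le T}\|X^{(h)}_t-X_t\|_2\to0$ almost surely. The cone $\cU$ is
closed and the jumps of $X^{(h)}$ have norm at most $\sqrt h$, so $X$ is
continuous in $\cU$. Taking expectations in \eqref{eq:energyh} and passing to
the limit, we obtain
\begin{equation}\label{eq:mean}
\E\|X_t\|_2^2+2\,\E\int_0^t\|DX_r\|_2^2\,\ud r=\E\|X_0\|_2^2+(c_0+1)t .
\end{equation}
Define $\zeta$ by \eqref{eq:adm}. It is continuous in $\cH^{-2}$, and it is the
almost sure uniform limit of $\zeta^{(h)}$ in that space. It takes values in
$\cH^{-1}$, because $X\in L^2([0,T],\cH^1)$.

\step{Second Step.} We prove (i)--(iii), arguing pathwise on an event of
probability one on which the above properties hold. Let
$\varphi\in\cU\cap\cH^1$ and $s\le t$. By \eqref{eq:lower} and \eqref{eq:key1},
\[
\langle\zeta^{(h)}_t-\zeta^{(h)}_s,P_\epsilon\varphi\rangle
\ge\int_{hN_s}^{hN_t}\!\!\int_{\bI}m_\epsilon^2\,
\frac{D\varphi}{DP_\epsilon Y^{(h)}_r}\,\ud x\,\ud r .
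\]
By \eqref{eq:YX} and the first step, $Y^{(h)}_r\to X_r$ in $L^2$ for each
$r\in(0,T]$. Hence $DP_\epsilon Y^{(h)}_r\to DP_\epsilon X_r$ pointwise as
$h\searrow0$. Next, $DP_\epsilon X_r\to DX_r$ almost everywhere as
$\epsilon\searrow0$, whenever $X_r\in\cH^1$. Also, $P_\epsilon\varphi\to\varphi$
in $\cH^1$. Two applications of Fatou's lemma thus give
\begin{equation}\label{eq:super}
\langle\zeta_t-\zeta_s,\varphi\rangle
\ge\int_s^t\!\!\int_{\bI}\frac{D\varphi}{DX_r}\,\ud x\,\ud r ,
\end{equation}
with the conventions $0/0=0$ and $b/0=+\infty$ for $b>0$. For
$\varphi(x)=\operatorname{dist}(x,\mathbb Z)$, \eqref{eq:super} and
\eqref{eq:adm} yield
\[
\int_0^T\!\!\int_{\bI}\frac{\ud x\,\ud r}{DX_r(x)}
\le\|X_T-X_0-W_T\|_2+\int_0^T\|DX_r\|_2\,\ud r .
\]
Together with \eqref{eq:mean}, this proves (i). We may now define $\eta$ by
\eqref{eq:zetaeta}. It is adapted and continuous in $\cH^{-2}$, and it is
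non-decreasing by \eqref{eq:super}. This is (ii), and (iii) holds by
construction.

\step{Third Step.} We prove (iv). Take expectations in \eqref{eq:product} with
$X'=X$, and let $\epsilon\searrow0$. Comparing with \eqref{eq:mean}, we see that
$\E I^\epsilon_t(X,X)\to t$. By \eqref{eq:diag},
\[
I^\epsilon_t(X,X)-\kappa_\epsilon t=2\int_0^tP_{2\epsilon}X_r\cdot\ud\eta_r
+\biggl(\int_0^t\!\!\int_{\bS}\frac{P_{2\epsilon}DX_r}{DX_r}\,\ud x\,\ud r
-\kappa_\epsilon t\biggr).
\]
The first term on the right is non-negative by \eqref{eq:pos}. So is the second,
by \eqref{eq:key2} with $f=g=X_r$. The expectation of their sum tends to $0$, so
both tend to $0$ in $L^1$. Since $\kappa_\epsilon\to1$, this is (iv).
\end{proof}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
On any probabilistic set-up and for any initial condition $X_0$ as in Section
\ref{se:2}, equation \eqref{eq:ent} has a unique solution $(X_t,\eta_t)_{t\ge0}$
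in the sense of Definition \ref{def:sol}. For every $T>0$, as $h=T/N$ tends
to~$0$,
\[
\E\biggl[\sup_{t\le T}\|X^{(h)}_t-X_t\|_2^2
+\int_0^T\|D(X^{(h)}_t-X_t)\|_2^2\,\ud t\biggr]\longrightarrow0 .
\]
In particular, $(X^{(h)}_t,W_t)_{t\le T}$ converges in law to $(X_t,W_t)_{t\le T}$
for the topology of uniform convergence of paths with values in
$\cH^{-1}\times L^2_{\rm Sym}$.
\end{thm}

\begin{proof}
Propositions \ref{prop:uniq} and \ref{prop:exist} give, for each $T$, a unique
solution on $[0,T]$, together with the displayed convergence. By uniqueness, the
solutions for different horizons agree on their common interval. They therefore
define a unique solution on $[0,\infty)$. Finally, the uniform distance between
$(X^{(h)},W)$ and $(X,W)$ tends to $0$ in probability, which implies convergence
in law.
\end{proof}

\end{document}
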